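\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{Def}[theo]{Definition}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\titre}[1]{\medskip\noindent\textbf{#1}}

\title{Counting $d$-angulations of girth $d$ in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a bijection of Bernardi and Fusy, the generating function of planar $d$-angulations of girth $d$ is a polynomial in certain tree series $W_0,\ldots,W_{d-2}$. We prove that, for every $d\geq3$ and on every orientable surface, the generating function of $d$-angulations of girth $d$ is a rational function of the same series. Earlier exact results in positive genus constrain only the contractible cycles, whereas ours constrain all cycles. In particular, the generating function of simple triangulations of any fixed genus is rational in the series of quaternary trees. The theorem extends to any finite set of face degrees, any number of simple boundaries, and any lower bound on the length of non-contractible cycles. The proof cuts maps along leftmost geodesics and reduces the enumeration to finite linear systems.
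\end{abstract}

\maketitle

\section{Introduction}
A $d$-angulation is a map whose faces all have degree $d$, and the girth of a map is the length of its shortest cycle. Bernardi and Fusy~\cite{BFa} showed that planar $d$-angulations of girth $d$ are in bijection with a family of decorated trees. To state the resulting formula, define polynomials $h_j$ by
$$\sum_{j\geq0}h_j(w_1,w_2,\ldots)s^j=\Big(1-\sum_{i\geq1}w_is^i\Big)^{-1},$$
and let $W_0,\ldots,W_{d-2}$ be the power series in $x$ without constant term such that
\begin{equation}\label{eq:W}
W_{d-2}=x(1+W_0)^{d-1},\qquad W_j=h_{j+2}(W_1,\ldots,W_{d-2},0,\ldots)\quad(0\leq j\leq d-3).
\end{equation}
Rooted planar $d$-angulations of girth $d$, counted by inner faces, then have generating function $W_{d-2}-\sum_{i=0}^{d-3}W_iW_{d-2-i}$.

On the sphere, this was extended to arbitrary face degrees in~\cite{BFb}, and to irreducible maps by Bouttier and Guitter~\cite{BG}. In positive genus, the known extensions concern the \emph{essential girth}, which is the girth of the universal cover. Fusy and L\'ev\^eque~\cite{FL}, building on~\cite{DGL}, gave bijections for toroidal maps of given essential girth, with explicit series for triangulations and bipartite quadrangulations. Budd~\cite{Bu} counted essentially irreducible maps with even face degrees in any genus. These families allow short non-contractible cycles. For instance, the toroidal triangulation with one vertex and three loops has essential girth~3.

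For the girth itself, much less is known. Simple triangulations (girth 3) have been counted asymptotically in every genus, see~\cite{FKMS} and the references there, and exactly on the projective plane~\cite{GW}. To our knowledge, their generating function was not known to be algebraic even on the torus. Our main result settles this for every genus and every $d$.

\begin{theo}\label{thm:intro}
For all $d\geq3$ and $g\geq0$, the generating function of rooted $d$-angulations of genus $g$ and girth $d$, counted by faces, is a rational function of $W_0,\ldots,W_{d-2}$ with rational coefficients. In particular, it is algebraic.
\end{theo}

This is the analogue, under a girth constraint, of the rationality theorem of Bender and Canfield for unconstrained maps~\cite{BC}. It is a special case of Theorem~\ref{thm:main}, which allows several face degrees and several boundaries, and bounds the essential girth and the length of non-contractible cycles independently. What we extend is the enumerative content of~\cite{BFa}. Our proof uses subtractions, and it does not give a bijection with mobiles in positive genus.

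The new ingredient is the \emph{profile} of a map with boundaries, which records the homotopy classes and lengths of its short geodesics. Profiles determine one another under gluing, and there are finitely many of them up to homeomorphism. Cutting along a short geodesic gives one equation for each non-empty profile, and the known count of unconstrained maps gives the missing equation. We show that these equations can be ordered so that each system to be solved is \emph{linear}. This eliminates the short non-contractible cycles. The short contractible cycles are then eliminated by the substitution method of~\cite{BG}, in the higher-genus form of~\cite{Bu}. Cutting along leftmost geodesics and extremal shortest cycles is a technique that we borrow from slice decompositions~\cite{BG,BGMa,BGMb}.

Section~\ref{sec:def} contains definitions and classical results. Section~\ref{sec:profiles} states the master theorem on profiles, Section~\ref{sec:subst} treats contractible cycles, and Section~\ref{sec:count} derives the counting results. The master theorem is proved in Section~\ref{sec:proof}.

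\section{Maps and generating functions}\label{sec:def}

\titre{Maps.}
Surfaces are compact, connected and oriented, and homeomorphisms preserve the orientation. A \emph{map} on a surface $\Sigma$ is a finite graph with at least one edge, embedded in $\Sigma$ and containing $\partial\Sigma$, whose complement is a union of open discs, the \emph{faces}. Maps are considered up to homeomorphism. The boundary components are thus pairwise disjoint cycles of the graph, and they are not faces. A map on a closed surface is \emph{rooted} if a corner is marked.

A \emph{bordered map} has $n\geq1$ boundary components, which are numbered and carry one marked edge each. Its \emph{signature} is $\sigma=(g;p_1,\ldots,p_n)$, where $g$ is the genus and the $p_i\geq1$ are the boundary lengths. Its \emph{complexity} is $3g+n$. Bordered maps have no non-trivial automorphism.

\titre{Girth.}
Cycles are simple. The \emph{edge-width} of a map is the least length of a non-contractible closed walk, or $\infty$ if there is none. A walk attaining this minimum is a cycle. A map has girth at least $d$ if and only if its essential girth and its edge-width are both at least $d$. Indeed, a contractible cycle lifts to a cycle of the universal cover. Conversely, a cycle of the cover projects to a closed walk without backtracking, and such a walk contains a cycle.

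\titre{Templates.}
A \emph{template} on $\Sigma$ is a non-empty finite graph $\Gamma$ embedded in $\Sigma$, containing $\partial\Sigma$ and without isolated vertices, whose edges are named and oriented. It need not be connected or cellular, and it is considered up to homeomorphism. By the classification of surfaces, $\Sigma$ has finitely many templates with a given number of edges.

Cutting $\Sigma$ along $\Gamma$ produces surfaces with boundary, the \emph{pieces}. Since the sides of the edges have names, we can number and root the boundaries of each piece once and for all. Each piece then has a signature. Maps with a named subgraph forming the template $\Gamma$ are in bijection with tuples of bordered maps having these signatures.

\titre{Series.}
Fix $D\geq3$. All faces have degree at most $D$, and a face of degree $i$ has weight $t_i$. Let $H_\sigma$ be the generating function of bordered maps of signature $\sigma$. Put
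\begin{equation}\label{eq:V}
\zeta(z)=z+S+\frac Rz,\qquad V_j=[z^{-j-1}]\sum_{i=1}^Dt_i\,\zeta(z)^{i-1}\quad(j\geq-1),
\end{equation}
where $R,S\in\QQ[[t_1,\ldots,t_D]]$ are determined by $S=V_{-1}$ and $R=1+V_0$. Let $\cA$ be the ring of quotients $P/Q$, where $P,Q\in\QQ[t_1,\ldots,t_D,R,S]$ and the power series $Q$ has non-zero constant term. Every element of $\cA$ with non-zero constant term is invertible in $\cA$.

Let $F^g_{p_1,\ldots,p_n}$ count maps on the closed surface of genus $g$ with $n\geq1$ distinct numbered faces of degrees $p_1,\ldots,p_n$, each with a marked corner. These faces have weight 1, their degrees may exceed $D$, and their contours are arbitrary. We use the following classical results~\cite[Ch.~3]{Ey}. See~\cite[Secs.~2.2, 2.3 and 4.1]{BGMb} for our conventions, which allow faces of degree 1 and~2.

First, with $F^0_0=1$,
\begin{equation}\label{eq:disc}
Y(z):=\sum_{p\geq0}F^0_p\,\zeta(z)^{-p-1}=\frac1z\Big(1-\sum_{j\geq1}V_jz^{-j}\Big).
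\end{equation}
Second,
\begin{equation}\label{eq:cyl}
F^0_{p,q}=\sum_{\ell\geq1}\ell R^\ell\,\big([z^\ell]\zeta(z)^p\big)\big([z^\ell]\zeta(z)^q\big).
\end{equation}
Third, set $\rho=\sqrt R$, $\xi(z)=\zeta(\rho z)$, $y(z)=Y(\rho z)$ and $\omega_{0,2}=dz_1dz_2/(z_1-z_2)^2$. For $2g+n>2$, the series $F^g_{p_1,\ldots,p_n}$ is, up to sign, the iterated residue at infinity of $\prod_i\xi(z_i)^{p_i}\,\omega_{g,n}$. The differentials $\omega_{g,n}$ are given by the topological recursion
\begin{multline*}
\omega_{g,n}(z_1,J)=\sum_{a=\pm1}\mathop{\mathrm{Res}}_{z=a}\frac{\int_{1/z}^z\omega_{0,2}(z_1,\cdot)}{2(y(z)-y(1/z))\,d\xi(z)}\Big(\omega_{g-1,n+1}(z,1/z,J)\\
+\sum\omega_{g',|J'|+1}(z,J')\,\omega_{g-g',|J\setminus J'|+1}(1/z,J\setminus J')\Big),
\end{multline*}
where $J=\{z_2,\ldots,z_n\}$ and the inner sum, over $g'$ and $J'\subseteq J$, omits the terms containing $\omega_{0,1}$.

\begin{lem}\label{lem:total}
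All the series $F^g_{p_1,\ldots,p_n}$ and $H_\sigma$ belong to $\cA$.
\end{lem}

\begin{proof}
For $F^0_p$ and $F^0_{p,q}$ this follows from \eqref{eq:disc} and \eqref{eq:cyl}. In the other cases, treat the $t_i$, $S$ and $\rho$ as independent variables, and write $y(z)-y(1/z)=(z^{-1}-z)m(z)$. The Laurent polynomial $m$ has coefficients in $\QQ[t_1,\ldots,t_D,S,\rho^{\pm1}]$, and equals $1/\rho$ when all $t_i$ vanish. The only denominators created by the recursion are powers of $\rho$ and of $m(1)m(-1)$. The change $(\rho,z)\mapsto(-\rho,-z)$ preserves $\xi$, $y$, the product $m(1)m(-1)$ and the recursion. So the final expression is even in $\rho$, and it lies in $\cA$.

For $H_\sigma$, let $P=\sum_ip_i$. Classify the maps counted by $F^g_{p_1,\ldots,p_n}$ by the template formed by the contours of the numbered faces. This expresses $F^g_{p_1,\ldots,p_n}$ as a finite sum of products of series $H_{\sigma'}$, one for each piece other than the numbered faces. These pieces have total boundary length at most $P$.

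If one of them has total boundary length $P$, then it is the only one, and the template has $P$ edges and $v\leq P$ vertices. The piece then has Euler characteristic $2-2g-n+P-v$. The equality $v=P$ means that the contours are simple and disjoint, and this template contributes $H_\sigma$. We conclude by induction on $P$ and, for fixed $P$, by decreasing induction on the Euler characteristic, which is at most~1.
\end{proof}

Bordered maps are called fully simple in~\cite{BGF}, where their relation to ordinary maps is studied in detail.

\section{A master theorem for profiles}\label{sec:profiles}

\subsection{Chords, rings and profiles}
A walk is \emph{geodesic} if it is shortest in its homotopy class with fixed ends. A free homotopy class of closed curves is \emph{primitive} if it is neither trivial nor a proper power. A closed walk is \emph{taut} if its class is primitive and it is shortest in that class. On an orientable surface, a non-contractible simple closed curve is primitive. Hence the edge-width is the least length of a taut closed walk.

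For each signature $\sigma$, fix a surface $\Sigma_\sigma$ with its boundary vertices and edges. Every bordered map of signature $\sigma$ can be drawn on $\Sigma_\sigma$, uniquely up to a homeomorphism fixing the boundary pointwise.

\begin{Def}
A \emph{chord} of a bordered map is a geodesic walk of positive length that meets the boundary exactly at its two ends. A \emph{ring} is a taut closed walk disjoint from the boundary. Both are oriented.

Let $0\leq L\leq K$. The \emph{$(K,L)$-profile} of a map drawn on $\Sigma_\sigma$ is the set of pairs (homotopy class, length) of its chords of length at most $K$ and of its rings of length at most $L$. Its \emph{$(K,L)$-type} is the orbit of its profile under the homeomorphisms fixing the boundary pointwise.
\end{Def}

A type includes its signature. We write $Z_\tau$ for the generating function of bordered maps of type $\tau$. It has no constant term.

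\begin{theo}\label{thm:master}
For all $0\leq L\leq K$, each signature has finitely many $(K,L)$-types, and $Z_\tau\in\cA$ for each of them.
\end{theo}

The proof is given in Section~\ref{sec:proof}.

\subsection{Gluing profiles}
Consider a template $\Gamma$ on $\Sigma$, and a map $M$ obtained by filling its pieces. A \emph{schematic walk} is a sequence of consecutive steps, each of which is either an edge of $\Gamma$ or a chord entry of the profile of a piece. A single ring entry of the profile of a piece also counts as a closed schematic walk. A schematic walk has a length and a homotopy class in $\Sigma$. Replacing each entry by a chord or ring representing it gives a walk of $M$, called a \emph{realization}, with the same length, the same class and the same visits to $\Gamma$.

\begin{lem}\label{lem:glue}
Every geodesic of $M$ of length at most $K$ between vertices of $\Gamma$ realizes a schematic walk. So does every taut closed walk of length at most $L$, up to a change of starting point. Consequently, the template and the $(K,L)$-types of the pieces determine whether $M$ has edge-width greater than $L$. If $M$ is bordered, they also determine its $(K,L)$-type.
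\end{lem}

\begin{proof}
Split the walk at its visits to the vertices of $\Gamma$. Each portion is either an edge of $\Gamma$, or a walk in a piece that meets the boundary of that piece only at its ends. In the second case it is a chord of the piece, because a shorter homotopic walk in the piece would shorten the whole walk. A taut closed walk avoiding $\Gamma$ is primitive and shortest in the piece containing it, so it is a ring of that piece. This proves the first two assertions.

It follows that a class contains a chord of $M$ of length $\ell\leq K$ if and only if the shortest schematic walks in this class have length $\ell$ and one of them meets $\partial\Sigma$ exactly at its ends. Taut closed walks and rings of length at most $L$ are detected in the same way. These tests involve only the profiles of the pieces. Finally, homeomorphisms of the pieces fixing their boundaries assemble into a homeomorphism of $\Sigma$ fixing $\Gamma$. So only the types of the pieces matter.
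\end{proof}

\begin{cor}\label{cor:width}
Let $k\geq1$. The generating function of bordered maps of given signature and edge-width at least $k$ lies in $\cA$. The same holds for rooted maps on a given closed surface with edge-width at least $k$, where the root face has a given degree and weight~$1$.
\end{cor}

\begin{proof}
Take $K=L=k-1$. In the bordered case, Lemma~\ref{lem:glue} with $\Gamma=\partial\Sigma$ shows that the series is a sum of series $Z_\tau$. In the closed case, let $\Gamma$ be the contour of the root face. There are finitely many such templates, and by Lemma~\ref{lem:glue} each contributes a sum of products of series $Z_\tau$. Theorem~\ref{thm:master} shows that these sums are finite and lie in $\cA$.
\end{proof}

\section{Eliminating short contractible cycles}\label{sec:subst}
In this section $3\leq d\leq D$. The method is that of~\cite[Sec.~3]{BG} and~\cite{Bu}. We give proofs because we need odd degrees in every genus, and because we must follow the edge-width through the construction.

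Let $x_d,\ldots,x_D$ be variables. Define series $W_j$ without constant term by
\begin{equation}\label{eq:Wgen}
W_j=\begin{cases}
h_{j+2}(W_1,W_2,\ldots)&\text{if }0\leq j\leq d-3,\\[2pt]
\displaystyle[z^{-j-1}]\sum_{i=d}^Dx_i\Big(z+W_1+\frac{1+W_0}z\Big)^{i-1}&\text{if }j\geq d-2.
\end{cases}
\end{equation}
These are the tree series of~\cite{BFb}. They vanish for $j>D-2$, and for $D=d$ the system is \eqref{eq:W}. Its Jacobian matrix at the origin is unitriangular, so the solution exists, is unique and is algebraic. Let
$$\KK=\QQ(x_d,\ldots,x_D,W_0,\ldots,W_{D-2}).$$
As an algebraic extension of $\QQ(x_d,\ldots,x_D)$, this field is stable under each $\partial/\partial x_i$.

\subsection{The substitution}
Fix $k\geq1$, and fix either a signature or a closed surface of positive genus. Let $G_e$ count the corresponding maps of essential girth at least $e$ and edge-width at least $k$. In the closed case the maps are unrooted, and are weighted by the inverse of their number of automorphisms.

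\begin{prop}\label{prop:subst}
There are series $X_1,\ldots,X_{d-1}$ in $x_d,\ldots,x_D$, without constant term and independent of $k$ and of the surface or signature, such that the substitution
$$\varphi:(t_1,\ldots,t_D)\mapsto(X_1,\ldots,X_{d-1},x_d,\ldots,x_D)$$
sends $G_1$ to $G_d(x_d,\ldots,x_D)$.
\end{prop}

\begin{proof}
For a finite set $A$ of faces of the universal cover, let $\partial A$ be the set of edges with exactly one side in $A$. The cover is not a sphere. So if $A\neq\emptyset$, then $\partial A$ is a non-empty edge-disjoint union of cycles. Moreover every cycle is $\partial A$ for a unique $A$, which forms a disc. Checking edge by edge gives
\begin{equation}\label{eq:submod}
|\partial(A\cap B)|+|\partial(A\cup B)|\leq|\partial A|+|\partial B|.
\end{equation}

Let $1\leq e<d$, and let $M$ have essential girth at least $e$. Its faces then have degree at least $e$. Call $A$ \emph{tight} if $|\partial A|=e$, that is, if $A$ is a disc bounded by an $e$-cycle. Tight sets have bounded size, because there are finitely many $e$-cycles up to deck transformations. By \eqref{eq:submod}, two intersecting tight sets have a tight union. Hence the maximal tight sets are pairwise disjoint. A deck transformation preserving one of them has a fixed point, so it is the identity. Their interiors therefore project to disjoint open discs of $M$. Erasing the contents of these discs gives a \emph{reduced} map, meaning a map of essential girth at least $e$ in which every tight set is a single face of degree $e$.

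Conversely, take a reduced map, and fill each face of degree $e$ with a map on the disc having boundary length $e$ and girth $e$. Let $A\neq\emptyset$ be a finite set of faces of the new cover. If $A$ meets a filled disc $B$, then $|\partial(A\cap B)|\geq e=|\partial B|$, so $|\partial(A\cup B)|\leq|\partial A|$. Adding all such discs to $A$ gives a set of faces of the cover of the reduced map. Hence $|\partial A|\geq e$, with equality only if $A$ lies in a single filled disc. So the new map has essential girth at least $e$, and its maximal tight sets are the filled discs. Erasing and filling are thus inverse operations.

These operations preserve the edge-width. Indeed, a simple path across a filled disc, between distinct boundary vertices, forms a cycle of length at least $e$ with each of the two boundary arcs joining its ends. It is therefore at least as long as either arc, and can be replaced by one of them.

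Let $I_e$ count the reduced maps of edge-width at least $k$, and let $B_e$ count the filling discs. We have proved that
$$G_e(t_e,\ldots,t_D)=I_e(B_e,t_{e+1},\ldots,t_D),\qquad G_{e+1}=I_e(0,t_{e+1},\ldots,t_D).$$
In the closed case, the automorphism weights are accounted for by numbering the faces of the reduced map and marking a corner in each. The series $B_e$ has no constant term, and its coefficient of $t_e$ is 1. So the equation $B_e=0$ has a unique solution $t_e=\theta_e(t_{e+1},\ldots,t_D)$ without constant term, and $G_{e+1}=G_e(\theta_e,t_{e+1},\ldots,t_D)$. Composing these substitutions for $e=1,\ldots,d-1$ gives $\varphi$.
\end{proof}

\subsection{Recovering the tree series}
Consider a planar map with one marked face, and the template formed by the contour of this face. The other pieces are discs bounded by cycles, and every cycle of the map lies in one of them. Applying Proposition~\ref{prop:subst} to each disc shows that $\varphi(F^0_p)$ counts those maps counted by $F^0_p$ that have girth at least $d$. For $p<d$, these are the plane trees with $p/2$ edges.

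\begin{lem}\label{lem:field}
We have $\varphi(R)=1+W_0$, $\varphi(S)=W_1$ and $\varphi(V_j)=W_j$ for $j\geq0$. Moreover $\varphi(\cA)\subset\KK$.
\end{lem}

\begin{proof}
We apply $\varphi$ to all series and omit it from the notation. The Catalan series $C=\sum_m\frac1{m+1}\binom{2m}m\zeta^{-2m-1}$ satisfies $C+1/C=\zeta$. By the remark above, $Y=C+O(z^{-d-1})$. Hence
$$Y+1/Y=z+S+R/z+O(z^{-d+1}).$$
By \eqref{eq:disc}, we have $1/Y=\sum_{j\geq0}h_j(V_1,V_2,\ldots)z^{1-j}$. Comparing the coefficients of $z^0,\ldots,z^{-d+2}$ gives $S=V_1$ and $V_j=h_{j+2}(V_1,V_2,\ldots)$ for $0\leq j\leq d-3$. For $j\geq d-2$, only the terms with $i\geq d$ contribute to \eqref{eq:V}. So the $V_j$ solve \eqref{eq:Wgen}, and they equal the $W_j$.

For $1\leq i<d$, Equation~\eqref{eq:V} expresses $V_{i-2}-X_iR^{i-1}$ as a polynomial in $R$, $S$ and the weights of faces of degree greater than $i$. By decreasing induction, $X_i\in\KK$. Finally, $\varphi$ preserves constant terms, so it sends no denominator allowed in $\cA$ to zero.
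\end{proof}

\section{Counting results}\label{sec:count}

\subsection{Rationality in every genus}

\begin{theo}\label{thm:main}
Let $3\leq d\leq D$ and $k\geq1$. Consider either the rooted maps on a given closed orientable surface, or the bordered maps of a given signature. Keep those whose face degrees lie in $\{d,\ldots,D\}$, whose essential girth is at least $d$, and whose edge-width is at least $k$. Their generating function, with weight $x_i$ per face of degree $i$, belongs to
$$\KK=\QQ(x_d,\ldots,x_D,W_0,\ldots,W_{D-2}).$$
In particular, taking $k=d$, this holds for the maps of girth at least $d$.
\end{theo}

\begin{proof}
In the bordered case, $G_1\in\cA$ by Corollary~\ref{cor:width}. Hence $G_d=\varphi(G_1)\in\KK$ by Proposition~\ref{prop:subst} and Lemma~\ref{lem:field}. On the sphere, the series is $\sum_{p=d}^Dx_p\,\varphi(F^0_p)$, which lies in $\KK$.

On a closed surface of positive genus, $p\,\partial G_1/\partial t_p$ counts rooted maps with an unweighted root face of degree $p$. It lies in $\cA$ by Corollary~\ref{cor:width}. The series we want is
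$$\sum_{i=d}^Dix_i\frac{\partial G_d}{\partial x_i}=\sum_{i=d}^D\sum_{p=1}^Dix_i\,\frac{\partial\varphi(t_p)}{\partial x_i}\;\varphi\Big(\frac{\partial G_1}{\partial t_p}\Big),$$
and every factor on the right lies in $\KK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Take $D=k=d$. Since $x=W_{d-2}/(1+W_0)^{d-1}$, we have $\KK=\QQ(W_0,\ldots,W_{d-2})$. A $d$-angulation has girth at most $d$ unless it is a plane tree, and plane trees contribute only a multiple of $x$.
\end{proof}

The equations \eqref{eq:W} express $W_2,\ldots,W_{d-2}$ successively as polynomials in $W_0$ and $W_1$, so these two series generate the field. For even $d$, the series $W_j$ with $j$ odd vanish, and $W_0$ alone generates it.

\subsection{Triangulations and quadrangulations}

\begin{cor}
Fix $g\geq0$. The generating function of rooted simple triangulations of genus $g$, with weight $s$ per vertex, is a rational function of the series $U=s(1+U)^4$. The generating function of rooted quadrangulations of genus $g$ and girth $4$, with weight $x$ per face, is a rational function of the series $T=x(1+T)^3$.
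\end{cor}

\begin{proof}
For $d=4$ we have $W_0=T$. For $d=3$ we have $W_0=W_1^2$ and $x=W_1/(1+W_1^2)^2$. A triangulation with $v$ vertices has $2(v+2g-2)$ faces. So the series is even in $x$, and it is an even rational function of $W_1$. It is therefore rational in $W_0$, which equals $U$ for $s=x^2$.
\end{proof}

We now work out the smallest toroidal case in which the edge-width matters, namely $d=3$ and $k=2$.

\begin{prop}
Rooted loopless triangulations of the torus with essential girth $3$, counted by vertices, have generating function
$$\frac{U^3(1+21U+9U^2)}{(1-3U)^2}=s^3+39s^4+\cdots.$$
\end{prop}

\begin{proof}
With loops allowed, the series is $U/(1-3U)^2$ by~\cite{FL}. Let $c$ be the number of unoriented homotopy classes of loops of such a triangulation. Let $N_j$ count the unrooted triangulations with weight $\binom cj/|\mathrm{Aut}|$.

Homotopic loops are disjoint, since the cover has no double edge. By \eqref{eq:cyl}, $F^0_{1,1}=R$. Its expansion by templates is $1+H_{(0;2)}+H_{(0;1,1)}$, and $\varphi(H_{(0;2)})=0$. So the triangulated annuli of essential girth 3 bounded by two loops are counted by $U$. Gluing such annuli along their boundaries preserves the essential girth, because a boundary vertex carries no loop other than the boundary itself. The annuli with no inner loop are therefore counted by $U/(1+U)$. A torus with a marked oriented class of loops is a cyclic sequence of these. Hence $N_1=\frac12\log(1+U)$.

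Non-homotopic loops cross once, at a common vertex. So $c\leq3$, and if $c\geq2$ then each class contains a single loop. Two classes cut the torus into a quadrilateral, and three classes cut it into two triangles. These polygons carry arbitrary simple triangulations. By \eqref{eq:disc} and Lemma~\ref{lem:field}, their series are $\varphi(F^0_4)-2=U(2-3U)$ and $\varphi(F^0_3)=W_1(1-U)$. Hence $N_2=U(2-3U)/4$ and $N_3=U(1-U)^2/6$.

The triangulations with a loop are counted by $N_1-N_2+N_3$. Rooting amounts to applying $6s\frac d{ds}=\frac{6U(1+U)}{1-3U}\frac d{dU}$, which gives $\frac{3U}{1-3U}-U(1+U)(2+U)$. Subtracting this from $U/(1-3U)^2$ gives the result.
\end{proof}

\section{Proof of the master theorem}\label{sec:proof}
In this section, $M$ is a bordered map on $\Sigma$ of complexity $\kappa$. The \emph{template of a walk} $\gamma$ is $\partial\Sigma\cup\gamma$, together with the sequence of edges followed by $\gamma$. For a given signature, the walks of length at most $K$ have finitely many templates.

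\subsection{Leftmost chords and rings}
Fix a homotopy class $c$ that contains a chord or a ring, of length $\ell$. For a chord class, let $\hat\Sigma$ be the universal cover, and lift all the chords of class $c$ from the same starting vertex. The lifts are shortest paths between two fixed boundary vertices, so they are simple.

For a ring class, let $\hat\Sigma$ be the cover with fundamental group $\langle c\rangle$. Its interior is an open annulus. The centralizer of $c$ in the free group $\pi_1(\Sigma)$ is $\langle c\rangle$, so each ring of class $c$ has a unique closed lift winding once. This lift decomposes into cycles of winding number $0$ or $\pm1$, at least one of which has winding number~$1$. By minimality, it is a single cycle.

In both cases, the lift $\hat\gamma$ of $\gamma$ splits $\hat\Sigma$ into a left side and a right side. We call $\gamma$ \emph{leftmost} if no lift of a chord (respectively ring) of class $c$ has an edge strictly on the left of $\hat\gamma$.

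\begin{lem}\label{lem:left}
The class $c$ has exactly one leftmost chord, or exactly one leftmost ring up to the $\ell$ choices of starting point. Whether a walk $\gamma$ is a leftmost chord of length at most $K$, or a leftmost ring of length at most $L$, depends only on its template and on the $(K,L)$-types of the pieces.
\end{lem}

\begin{proof}
The first assertion is a standard lattice argument; compare~\cite[Sec.~6.1]{BGMa}. Let $\alpha,\beta$ be two lifts, and let $A,B$ be the sets of faces on their left. Since $\alpha$ and $\beta$ are homotopic, $A$ and $B$ differ by finitely many faces, none of which has a side on $\partial\hat\Sigma$. Let $\mu$ be the set of oriented inner edges with a face of $A\cap B$ on their left and a face outside $A\cap B$ on their right. Define $\nu$ in the same way from $A\cup B$.

Both sets consist of edges of $\alpha$ and $\beta$, and $|\mu|+|\nu|\leq2\ell$ as in \eqref{eq:submod}. As 1-chains, $\mu$ and $\nu$ differ from $\alpha$ by boundaries. So each contains a path with the same ends as $\alpha$, or a cycle winding once, and each has at least $\ell$ edges. Hence $\mu$ is exactly such a path or cycle. It is thus the lift of a chord or ring of class $c$, with left side $A\cap B$. The finite family of left sides is therefore closed under intersection, and it has a least element. A lift is leftmost exactly when its left side is this element. The $\ell$ starting points of a ring give distinct walks because $c$ is primitive.

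For the second assertion, the proof of Lemma~\ref{lem:glue} shows that the profiles of the pieces decide whether $\gamma$ is a chord or a ring. They also give the list of schematic walks realized by the chords or rings of its class. Each step of such a walk lifts either to an edge above the template, or into one component of the preimage of an open piece. This edge or component is determined by the homotopy classes of the steps. Such a component is connected and disjoint from $\hat\gamma$, so it lies on one side of $\hat\gamma$. The profiles thus decide whether some competitor has an edge on the left of $\hat\gamma$. The answer is invariant under homeomorphisms fixing the template, so it depends only on the types.
\end{proof}

\subsection{The pieces of a cut}

\begin{lem}\label{lem:pieces}
Let $\gamma$ be a chord or a ring of $M$, of length $\ell$, and suppose that the boundary lengths of $M$ are at most $P$. Every piece of the template of $\gamma$ has complexity at most $\kappa$. If some piece $N$ has complexity $\kappa$, then the following hold.
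\begin{itemize}
\item[(a)] The piece $N$ is homeomorphic to $\Sigma$, and $\gamma$ lies in a collar of one boundary component of $\Sigma$.
\item[(b)] There is at least one other piece, and the boundary lengths of $N$ are at most $\max(P,2\ell)$.
\item[(c)] If a second piece has complexity $\kappa$, then either $\Sigma$ is a disc, or $\Sigma$ is an annulus and $\gamma$ is a ring.
\end{itemize}
\end{lem}

\begin{proof}
Let $N$ be any piece. Removing a thin collar of its boundary gives a copy $N'$ of $N$ in the interior of $\Sigma$. Let $E$ be a component of the closure of $\Sigma\setminus N'$. Say that $E$ has genus $h$ and $m$ boundary circles, of which $j\geq1$ are shared with $N'$. It contains a connected component of the template. So it contains a boundary circle of $\Sigma$ or the ring $\gamma$, and it is not a disc. Attaching $E$ to $N'$ increases the genus by $h+j-1$ and the number of boundaries by $m-2j$. The complexity thus increases by $3h+m+j-3$. This number is non-negative, and it vanishes only for $(h,m,j)=(0,2,1)$, that is, when $E$ is a collar of a boundary component of $\Sigma$. This proves the first assertion and~(a).

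For (b), let $E$ be the collar containing $\gamma$, and let $b$ be the boundary component of $\Sigma$ in $E$. The other boundary components of $\Sigma$ are boundaries of $N$, so only the boundary of $N$ lying in $E$ needs attention.

Suppose that $\gamma$ is a ring, or a chord that visits an inner vertex twice. Then $\gamma$ contains a closed walk disjoint from $b$, which is non-contractible because $\gamma$ is taut or geodesic. This walk separates the two boundary circles of $E$. So the edges of $b$ are not incident to $N$, and there is another piece. The boundary of $N$ in $E$ consists of sides of edges of $\gamma$, and has length at most $2\ell$.

Otherwise $\gamma$ is a simple arc, possibly with equal ends. It cuts off from $E$ a disc, which is another piece, bounded by $\gamma$ and an arc $a$ of $b$. Since $\gamma$ is geodesic, $\ell\leq|a|$. The boundary of $N$ in $E$ then has length $|b|-|a|+\ell\leq P$.

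For (c), the second piece lies in $E$, and by the first paragraph it carries the fundamental group of $\Sigma$. This group is therefore cyclic, and $\Sigma$ is a disc or an annulus. If $\Sigma$ is an annulus, the two open pieces contain disjoint core circles. The template meets the region between these circles, so the connected set $\gamma$ lies entirely in that region. Hence $\gamma$ avoids $\partial\Sigma$ and is a ring.
\end{proof}

\begin{lem}\label{lem:finite}
Each signature has finitely many $(K,L)$-types.
\end{lem}

\begin{proof}
We use induction on $\kappa$. Consider first the maps having a chord or ring, recorded in the profile, whose pieces all have complexity less than $\kappa$. By Lemma~\ref{lem:glue}, the type of such a map is determined by one of finitely many templates and by the types of its pieces. By induction, this gives finitely many types.

For every other map, Lemma~\ref{lem:pieces}(a) shows that each class in the profile has a representative in $\partial\Sigma$. Such a class is fixed by every homeomorphism fixing $\partial\Sigma$. So it is determined by the template of a chord or ring representing it. All these profiles are therefore subsets of one finite set.
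\end{proof}

\subsection{The equations}
Let $\tau$ be a type with non-empty profile. Let $a(\tau)>0$ be the number of its chord entries plus the sum of the lengths of its ring entries. We count the pairs $(M,\gamma)$, where $M$ has type $\tau$ and $\gamma$ is a leftmost chord of length at most $K$, or a leftmost ring of length at most $L$ with a starting point. By Lemmas~\ref{lem:glue} and~\ref{lem:left},
\begin{equation}\label{eq:cut}
a(\tau)\,Z_\tau=\sum_\Gamma\ \sum_{(\tau_1,\ldots,\tau_r)}Z_{\tau_1}\cdots Z_{\tau_r}.
\end{equation}
Here $\Gamma$ runs over the templates of such walks $\gamma$. The inner sum runs over the types of the pieces for which the glued map has type $\tau$ and $\gamma$ is a leftmost chord or ring. Both sums are finite by Lemma~\ref{lem:finite}. For the empty type $\emptyset_\sigma$ of signature $\sigma$ we use
\begin{equation}\label{eq:empty}
Z_{\emptyset_\sigma}=H_\sigma-\sum_{\tau\neq\emptyset_\sigma}Z_\tau,
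\end{equation}
where the sum runs over the other types of signature $\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:master}]
Finiteness is Lemma~\ref{lem:finite}. We prove that $Z_\tau\in\cA$ by induction on $(K,L,\kappa)$ in lexicographic order. For discs, we also use induction on the boundary length.

At each step we choose a finite set of signatures, and take as \emph{unknowns} the series $Z_\tau$ of these signatures. We shall rewrite each equation \eqref{eq:cut} as
\begin{equation}\label{eq:lin}
Z_\tau=b_\tau+\sum_{\tau'}m_{\tau\tau'}Z_{\tau'},
\end{equation}
where the $Z_{\tau'}$ are unknowns, $b_\tau$ and $m_{\tau\tau'}$ lie in $\cA$, and $m_{\tau\tau'}$ has no constant term. This suffices. Indeed, by Lemma~\ref{lem:total}, Equations \eqref{eq:empty} and \eqref{eq:lin} then form a square linear system over $\cA$. If the empty types are listed last, the constant term of its matrix is unitriangular. Its determinant is therefore invertible in $\cA$, and all the unknowns lie in $\cA$. When $K=0$, only the equations \eqref{eq:empty} are present.

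\titre{Case 1: discs.}
The unknowns are the series of boundary length $P$. There are no rings. A chord $\gamma$ of length $\ell$ splits the boundary into arcs of lengths $a$ and $P-a$, with $\ell\leq\min(a,P-a)$. The two pieces are discs, of boundary lengths $\ell+a\leq P$ and $\ell+P-a\leq P$. If one of these lengths is less than $P$, then the template contributes terms of the form required in \eqref{eq:lin}, by induction on $P$.

Otherwise $P=2\ell$ and $a=\ell$. We claim that the condition defining the inner sum in \eqref{eq:cut} then depends on the right piece only through its $(\ell-1,0)$-type. All chords of $M$ and of the pieces have length at most $\ell$. So only the schematic walks of length at most $\ell$ between vertices of $\partial\Sigma$ matter. If such a walk uses a chord of length $\ell$ of the right piece, it consists of that chord alone. Its ends are opposite vertices of the right piece and both lie on $\partial\Sigma$, so they are the ends of $\gamma$. Up to reversal, this chord has the same class and length as $\gamma$, and it lies on the right of $\gamma$. Its presence thus affects neither the profile of $M$ nor whether $\gamma$ is a leftmost chord. This proves the claim.

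We can therefore sum first over the types of the right piece that refine a given $(\ell-1,0)$-type. This replaces the right factor by the series of an $(\ell-1,0)$-type. Since $\ell-1<K$, this series lies in $\cA$ by induction, and it has no constant term. We obtain \eqref{eq:lin}.

\titre{Case 2: other surfaces.}
Fix $g$, $n$ and an arbitrary bound $P\geq2K$. The unknowns are the series of signature $(g;p_1,\ldots,p_n)$ with all $p_i\leq P$. By Lemma~\ref{lem:pieces}, each factor in \eqref{eq:cut} is either an unknown or has smaller complexity, in which case it lies in $\cA$ by induction. By Lemma~\ref{lem:pieces}(b), an unknown is never the only factor of its product. So a product with at most one unknown has the form required in \eqref{eq:lin}.

By Lemma~\ref{lem:pieces}(c), two unknowns occur only when $\Sigma$ is an annulus and $\gamma$ is a ring, say of length $\ell\leq L$. Then $\hat\Sigma=\Sigma$, so $\gamma$ is a cycle and the pieces are two annuli. Consider a ring of the right piece of length at least $\ell$. Up to reversal, it is homotopic to $\gamma$. It is no shorter than $\gamma$, and it lies on the right of $\gamma$. Its presence thus affects neither the profile of $M$ nor whether $\gamma$ is a leftmost ring. So the condition defining the inner sum in \eqref{eq:cut} depends on the right piece only through its $(K,\ell-1)$-type. Summing as in Case~1 replaces the right factor by the series of a $(K,\ell-1)$-type. Since $\ell-1<L$, this series lies in $\cA$ by induction, and it has no constant term. We obtain \eqref{eq:lin} again. As $P$ is arbitrary, the proof is complete.
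\end{proof}

\section{Additional remarks}

\titre{Recurrences.}
Algebraic series are D-finite. So for fixed $d$ and $g$, the numbers of rooted $d$-angulations of genus $g$ and girth $d$ satisfy a linear recurrence with polynomial coefficients. We have not bounded the degrees of the rational functions in Theorem~\ref{thm:intro}, nor computed the one for simple toroidal triangulations.

\titre{Bijections.}
Equation~\eqref{eq:cut} is bijective, but Equation~\eqref{eq:empty} and the substitution $\varphi$ involve signs. The planar tree series suffice in every genus, which suggests that some construction with mobiles explains Theorem~\ref{thm:intro}. Finding one remains open.

\titre{Non-orientable surfaces.}
Our proof does not cover them. A one-sided ring has no left side, so Lemma~\ref{lem:left} would have to be replaced.

\begin{thebibliography}{99}
\bibitem{BC} E.~A. Bender and E.~R. Canfield, The number of rooted maps on an orientable surface, \emph{J. Combin. Theory Ser. B} 53 (1991).
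\bibitem{BFa} O.~Bernardi and \'E.~Fusy, A bijection for triangulations, quadrangulations, pentagulations, etc., \emph{J. Combin. Theory Ser. A} 119 (2012), 218--244.
\bibitem{BFb} O.~Bernardi and \'E.~Fusy, Unified bijections for maps with prescribed degrees and girth, \emph{J. Combin. Theory Ser. A} 119 (2012), 1351--1387.
\bibitem{BGF} G.~Borot and E.~Garcia-Failde, Simple maps, Hurwitz numbers, and topological recursion, arXiv:1710.07851.
\bibitem{BG} J.~Bouttier and E.~Guitter, On irreducible maps and slices, \emph{Combin. Probab. Comput.} 23 (2014), arXiv:1303.3728.
\bibitem{BGMa} J.~Bouttier, E.~Guitter and G.~Miermont, Bijective enumeration of planar bipartite maps with three tight boundaries, or how to slice pairs of pants, \emph{Ann. H. Lebesgue} 5 (2022).
\bibitem{BGMb} J.~Bouttier, E.~Guitter and G.~Miermont, Enumeration of maps with tight boundaries and the Zhukovsky transformation, arXiv:2406.13528.
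\bibitem{Bu} T.~Budd, On polynomials counting essentially irreducible maps, \emph{Electron. J. Combin.} 29 (2022).
\bibitem{DGL} V.~Despr\'e, D.~Gon\c{c}alves and B.~L\'ev\^eque, Encoding toroidal triangulations, \emph{Discrete Comput. Geom.} 57 (2017).
\bibitem{Ey} B.~Eynard, \emph{Counting Surfaces}, Birkh\"auser, 2016.
\bibitem{FKMS} W.~Fang, M.~Kang, M.~Mo{\ss}hammer and P.~Spr\"ussel, Cubic graphs and related triangulations on orientable surfaces, \emph{Electron. J. Combin.} 25 (2018), P1.30.
\bibitem{FL} \'E.~Fusy and B.~L\'ev\^eque, Orientations and bijections for toroidal maps with prescribed face-degrees and essential girth, \emph{J. Combin. Theory Ser. A} 175 (2020), arXiv:1807.00522.
\bibitem{GW} Z.~Gao and J.~Wang, Exact enumeration of rooted 3-connected triangular maps on the projective plane, \emph{Discrete Appl. Math.} 141 (2004).
\end{thebibliography}

\end{document}
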